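\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\I{\mathbb{I}}
\def\F{\mathcal{F}}
\def\CC{\mathcal{C}}
\def\EE{\mathcal{E}}
\def\dd{\textup{d}}
\def\eps{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title{On the smoothness of optimal stopping boundaries for L\'evy processes with applications to American options and the last zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that the boundary of a monotone, time-dependent optimal stopping problem is continuously differentiable for every L\'evy process of infinite variation. No Gaussian component, symmetry, scaling or transition density is needed. For processes of finite variation and infinite activity, a corner can only occur where the right derivative of the boundary equals the drift. We exclude such corners under a condition satisfied by the variance gamma and CGMY processes, and we show that they do occur for every spectrally negative process of finite variation. As a consequence, the exercise boundary of the American put is $C^1$ before maturity in all exponential L\'evy models of infinite variation, and in the variance gamma and CGMY models. We also treat problems driven by the time elapsed since the last zero, including corporate bankruptcy and the $L_p$ prediction of the last zero.
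\end{abstract}

\noindent{\footnotesize Keywords: L\'evy processes, optimal stopping, free boundary, American put, last zero, corporate bankruptcy.}

\noindent{\footnotesize Mathematics Subject Classification (2020): 60G40, 60G51, 35R35, 91G20}

\section{Introduction}

Many optimal stopping problems for a L\'evy process $X$ are solved by waiting until $X$ crosses a barrier. If time plays no role the barrier is a constant, and it can often be computed. Examples are the perpetual American put (see \citet{Mor} and \citet{AK}) and the bankruptcy model of \citet{Lel}. Once the reward depends on a clock the barrier becomes a curve, and explicit formulas are rarely available. The basic question is then how regular this curve is.

One natural clock is $U_t=t-g_t$, where $g_t$ is the last time before $t$ at which $X$ is below zero. For spectrally negative $X$, \citet{BP20} developed an It\^o formula and a potential theory for $(U,X)$ in order to solve optimal stopping problems. They solved a bankruptcy problem in which the barrier is a negative constant, and they left aside the case in which it is positive and depends on $U$. That case arises in \citet{BP24}, where the best $L_p$ prediction of $g_\infty$ is shown to be the first time that $X_t\geq b(U_t)$. The curve $b$ is proved there to be monotone and continuous.

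The best known example with the ordinary clock is the American put with finite maturity. Its boundary is differentiable in the Black--Scholes model (see \citet{CC}). \citet{YJB} and \citet{BX} extended this to jump diffusions, that is, to a non-zero Gaussian component and a finite L\'evy measure. For general L\'evy models, \citet{LM08,LM12} proved continuity of the boundary and studied smooth fit. To the best of our knowledge, differentiability has remained open for the pure jump models used in practice, such as the normal inverse Gaussian, variance gamma and CGMY models.

The existing methods explain this gap. For diffusions one establishes the formula $b'=-V_{tx}/V_{xx}$, where $V$ is the value in excess of the payoff. The probabilistic proof of \citet{DL} does so by means of Girsanov's and Pitman's theorems. Without a Gaussian component these second derivatives need not be finite at the boundary. A second approach is the theory of nonlocal parabolic obstacle problems, see \citet{BFR}, \citet{RT}, \citet{Kuk} and \citet{FRS}. It gives H\"older estimates for the normal to the boundary near regular points, in any dimension and without monotonicity. However, it relies on smooth payoffs and on symmetric L\'evy densities comparable to that of a stable process.

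In this work we show that, for monotone problems on the line, infinite variation alone implies that the boundary is $C^1$ (see Theorem \ref{thm:IV}). In the finite variation case we locate the possible corners and give a condition that excludes them (see Theorem \ref{thm:FV}). Among spectrally negative processes, infinite variation is also necessary for all such boundaries to be $C^1$ (see Proposition \ref{prop:corner}). These results apply to the American put (Theorem \ref{thm:put}), to problems driven by $(U,X)$ (Theorem \ref{thm:UX}) and to the prediction of the last zero (Theorem \ref{thm:Lp}).

The proof does not use the rate at which $V$ vanishes at the boundary. We first show that $b$ is concave up to a small error, so that it has one-sided derivatives. We then express $V$ through the process reflected at $b$. This shows that the slope of the level curves of $V$ just above a point $(t_0,b(t_0))$ is determined by $b'$ at the last zero of the reflected process. That time lies after $t_0$, so the slope is $b'(t_0+)$. Finally, a fluctuation identity shows that the same slope is seen from points just before $t_0$, where it equals $b'(t_0-)$.

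Several ingredients have a history. Comparing starting points through a common stopping time underlies \citet{DS} and \citet{DP}, and translation invariance is the usual source of semiconvexity in obstacle problems. The link between stopping and reflection is developed in \citet{EK}, and it is related to the representation theorem of \citet{BE}. Versions of the function $H$ in Section \ref{sec:FV} appear in \citet{LM08} and \citet{BX}.

Section \ref{sec:prelim} lists the facts on L\'evy processes that we need. The general theorems are stated in Section \ref{sec:main} and their applications in Section \ref{sec:appl}. The proofs are given in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

Let $X$ be a real L\'evy process with Gaussian coefficient $\sigma\geq0$ and L\'evy measure $\Pi$, and let $\mathcal T$ be the set of $[0,\infty]$-valued stopping times of its completed natural filtration $\{\F_t\}$. The process starts from $x$ under $\P_x$, and $\P=\P_0$. It has finite variation if and only if $\sigma=0$ and $\int(1\wedge|y|)\Pi(\dd y)<\infty$. In that case $X_s=ds+\sum_{v\leq s}\Delta X_v$, where $d$ is the drift, and $X_s/s\to d$ almost surely as $s\downarrow0$. In the infinite variation case, Rogozin's theorem (see \citet{Sato}, Section 47) gives
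\begin{align}\label{eq:Rog}
\liminf_{s\downarrow0}\frac{X_s}{s}=-\infty\quad\text{a.s.},\qquad \int_0^1\P(X_s\geq Ls)\frac{\dd s}{s}=\infty\quad\text{for all }L\in\R.
\end{align}

If $\sigma>0$ or $\Pi(\R)=\infty$, then $X_s$ has no atoms for $s>0$. The concentration function $Q_s(a)=\sup_x\P(x\leq X_s\leq x+a)$, which is non-increasing in $s$, then tends to zero with $a$. If $\sigma>0$, or if $\Pi$ is infinite and absolutely continuous, $X_s$ has a density (see \citet{Sato}, Section 27). We also use the concentration inequality for infinitely divisible laws (see \citet{Pet}, Chapter III): for an absolute constant $C$,
\begin{align}\label{eq:Ess}
Q_s(a)\leq Ca\left(s\int(y^2\wedge a^2)\Pi(\dd y)\right)^{-1/2}.
\end{align}

Let $\kappa_a=\inf\{s\geq0:|X_s|>a\}$. Apply Dynkin's formula to a smooth non-negative function that vanishes at $0$ and equals $1$ outside $(-a,a)$. For every bounded stopping time $\tau$ this gives
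\begin{align}\label{eq:exit}
\P(\kappa_a\leq\tau)\leq C_a\E(\tau\wedge\kappa_a).
\end{align}

For the applications to the last zero, $X$ is spectrally negative and of infinite variation. We write $\psi$ for its Laplace exponent, $\Phi$ for the right inverse of $\psi$, $W^{(q)}$ for the scale functions, $W=W^{(0)}$, and $\tau_a^{\pm}$ for the first passage times above and below $a$. We have (see \citet{Kyp}, Chapter 8)
\begin{align}\label{eq:scale}
\E(e^{-q\tau_a^+})=e^{-\Phi(q)a},\qquad \P_x(\tau_a^+<\tau_0^-)=\frac{W(x)}{W(a)},\qquad
\E_x\left(\int_0^{\tau_0^-}e^{-qs+\alpha X_s}\dd s\right)\leq\frac{W^{(q)}(x)}{\Phi(q)-\alpha}
\end{align}
for $a,q>0$, $x\leq a$ and $\alpha<\Phi(q)$. The function $W$ is continuous and vanishes on $(-\infty,0]$. It has a positive continuous derivative on $(0,\infty)$, and it is locally Lipschitz on $\R$ when $\sigma>0$. On bounded intervals $W^{(q)}$ is at most a constant multiple of $W$, and $W(X_{s\wedge\tau_0^-})$ is a martingale.

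\section{The optimal stopping boundary}\label{sec:main}

We state the results locally, so that they cover finite horizons and clocks that can be reset. Let $O=I\times J$ be a bounded open rectangle, let $G:O\to\R$, and let $V:I\times\R\to[0,\infty)$ be continuous. Here $G$ is a running reward and $V$ is the value in excess of stopping at once. Discount factors are absorbed in both. Subscripts $t$ and $x$ denote partial derivatives. Set
\begin{align*}
Z_s=(s,X_s),\qquad \CC=\{V>0\},\qquad \tau_z=\inf\{s\geq0:z+Z_s\notin\CC\}.
\end{align*}
Our assumptions are dynamic programming, monotonicity and Lipschitz continuity.
\begin{enumerate}
\item[(A1)] If $z\in O$ and $\tau\in\mathcal T$ are such that $z+Z_s$ stays in a fixed compact subset of $O$ for $s<\tau$, then
\begin{align*}
V(z)\geq\E\left(\int_0^\tau G(z+Z_s)\dd s+V(z+Z_\tau)\right),
\end{align*}
with equality if $\tau\leq\tau_z$.
\item[(A2)] For some $\lambda\geq0$ and $c_0>0$, the functions $e^{-\lambda x}V(t,x)$ on $I\times\R$ and $e^{-\lambda x}G(t,x)-c_0x$ on $O$ are non-decreasing in $x$.
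\item[(A3)] $G$ and $V$ are Lipschitz on $O$, and for each $a>0$ there is a constant $C_a$ such that
\begin{align*}
\int_{|y|>a}|V(z+(0,y))-V(w+(0,y))|\Pi(\dd y)\leq C_a|z-w|,\qquad z,w\in O.
\end{align*}
\end{enumerate}
By (A2), $\CC=\{(t,x):x>b(t)\}$ for a function $b:I\to[-\infty,\infty]$. Let $I_0=\{t\in I:b(t)\in J\}$. The following is our main result. It is proved in Section \ref{sec:IV}.

\begin{thm}\label{thm:IV}
Let $X$ be any L\'evy process of infinite variation. Assume (A1)--(A3) and that $V$ is $C^1$ on the open set $\CC\cap O$. Then $I_0$ is open, $b$ is continuously differentiable on $I_0$, and
\begin{align*}
b'(t)=-\lim_{x\downarrow b(t)}\frac{V_t(t,x)}{V_x(t,x)},\qquad t\in I_0.
\end{align*}
If $X_s$ has a density for every $s>0$, the $C^1$ assumption on $V$ follows from (A1) and (A3).
\end{thm}

Nothing is assumed about $b$, and smooth fit is not required. For processes of finite variation we replace (A3) by a stronger condition.
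\begin{enumerate}
\item[(A4)] $G$ is $C^1$ with bounded gradient, $V$ is $C^1$ on $\CC$, and $V+|\nabla V|\leq\Lambda(y)$ on $\CC\cap(O+(0,y))$ for all $y\in\R$. Here $\Lambda$ is locally bounded and $\int_{|y|>1}\Lambda(y)\Pi(\dd y)<\infty$.
\end{enumerate}

\begin{thm}\label{thm:FV}
Let $X$ have finite variation, drift $d$ and $\Pi(\R)=\infty$. Assume (A1), (A2) and (A4). Then $I_0$ is open and the following statements hold.
\begin{enumerate}
\item[i)] The function $b$ is locally Lipschitz on $I_0$. At each point it has one-sided derivatives, and $b'(t+)\leq b'(t-)$.
\item[ii)] It is continuously differentiable in a neighbourhood of every $t\in I_0$ with $b'(t+)\neq d$.
\item[iii)] It is continuously differentiable on the whole of $I_0$ if
\begin{align}\label{eq:R}
\limsup_{a\downarrow0}\frac{\int(|y|\wedge a)\Pi(\dd y)}{a\,\Pi(a,\infty)}<\infty.
\end{align}
\end{enumerate}
\end{thm}

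\begin{rem}\label{rem:models}
\begin{enumerate}
\item[i)] Theorem \ref{thm:IV} covers all processes with $\sigma>0$, the normal inverse Gaussian, hyperbolic and Meixner processes, and the CGMY processes of index $Y\in[1,2)$. Condition \eqref{eq:R} holds if $\Pi$ has a density comparable to $|y|^{-1-Y}$ near zero with $Y\in[0,1)$. This includes the remaining CGMY processes of infinite activity and the variance gamma process.
\item[ii)] We obtain no modulus of continuity for $b'$. We do not claim that \eqref{eq:R} is necessary, but Proposition \ref{prop:corner} shows that it cannot simply be dropped.
\end{enumerate}
\end{rem}

\section{Applications to optimal stopping/prediction problems}\label{sec:appl}

\subsection{Optimal stopping problems}

We begin with the problem
\begin{align}\label{eq:OS}
V(t,x)=\sup_{\tau\in\mathcal T}\E\left(\int_0^\tau e^{-rs}G(t+s,x+X_s)\dd s\right),\qquad (t,x)\in\R^2,
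\end{align}
where $r>0$. It includes the bankruptcy problem with time-dependent payout and coupon rates. We assume that
\begin{align}\label{eq:G}
G\in C^1(\R^2),\qquad G_x>0,\qquad |G|+|\nabla G|\leq C(1+e^{\alpha x}),
\end{align}
for some $\alpha\geq0$ with $\E(e^{\alpha X_1})<e^r$. For $\alpha=0$ this places no condition on $X$.

\begin{thm}\label{thm:global}
Assume \eqref{eq:G} and let $b(t)=\sup\{x:V(t,x)=0\}$. If $X$ has infinite variation, then $b$ is continuously differentiable on the open set where it is finite. If $X$ has finite variation and $\Pi(\R)=\infty$, statements i)--iii) of Theorem \ref{thm:FV} hold on that set.
\end{thm}

For spectrally negative processes the first statement has a converse.

\begin{prop}\label{prop:corner}
Let $X$ have finite variation and no positive jumps. There is a bounded $C^\infty$ function $G$ satisfying \eqref{eq:G} for which $b$ is finite and not differentiable at some point.
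\end{prop}

We turn to the American put with strike $K>0$, maturity $T$, interest rate $r>0$ and dividend rate $q\geq0$. The stock price is $e^{x+X_s}$, where $\E(e^{X_1})=e^{r-q}$. For $t<T$ let
\begin{align*}
P(t,x)=\sup_{\tau\leq T-t}\E\left(e^{-r\tau}(K-e^{x+X_\tau})^+\right),\qquad b(t)=\sup\{x:P(t,x)=K-e^x\},
\end{align*}
so that $e^{b(t)}$ is the critical price.

\begin{thm}\label{thm:put}
If $X$ has infinite variation, the exercise boundary of the American put is continuously differentiable on $[0,T)$. If $X$ has finite variation and $\Pi(\R)=\infty$, statements i)--iii) of Theorem \ref{thm:FV} hold on $[0,T)$. In particular, the boundary is $C^1$ in all the models of Remark \ref{rem:models}.
\end{thm}

For the rest of this section we assume the following.
\begin{enumerate}
\item[(S)] $X$ is spectrally negative and of infinite variation. Either $\sigma>0$, or $\Pi$ has a density that is locally bounded on $(-\infty,0)$.
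\end{enumerate}
Let $g_t=\sup\{s\leq t:X_s\leq0\}$ and $U_t=t-g_t$. By Section 3 of \citet{BP20}, $(U,X)$ is a strong Markov process on $E=(0,\infty)^2\cup(\{0\}\times(-\infty,0])$. Under its law $\P_{u,x}$ we have $U_s=u+s$ until $X$ enters $(-\infty,0]$. Let $r\geq0$, let $G:E\to\R$ be continuous with $\E_{u,x}(\int_0^\infty e^{-rs}G^+(U_s,X_s)\dd s)<\infty$, and consider
\begin{align}\label{eq:OSU}
V(u,x)=\sup_{\tau\in\mathcal T}\E_{u,x}\left(\int_0^\tau e^{-rs}G(U_s,X_s)\dd s\right).
\end{align}
For $u>0$ and $x\leq0$ we put $V(u,x)=V(0,x)$, and likewise for $G$ and $\P_{u,x}$.

\begin{thm}\label{thm:UX}
Assume (S), and that the first entry time $\tau_D$ of $(U,X)$ into $\{V=0\}$ is optimal in \eqref{eq:OSU} for every starting point. Assume also the following.
\begin{enumerate}
\item[i)] $G$ is locally Lipschitz on $(0,\infty)^2$. For one choice of sign, $\pm V$ is non-decreasing in $x$ and $\pm G_x$ is bounded below by a positive constant on each compact subset of $(0,\infty)^2$.
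\item[ii)] There is $p\geq0$ with $\int_{y<-1}|y|^p\Pi(\dd y)<\infty$ such that, for every $R>0$, $u,u'\in(0,R]$ and $x\leq R$,
\begin{align}\label{eq:UXhyp}
V(u,x)+|G(u,x)|\leq C_R(1+|x|)^p,\qquad |V(u,x)-V(u',x)|\leq C_RW(x)|u-u'|.
\end{align}
\end{enumerate}
Let $b(u)$ be the endpoint of the half-line $\{x:V(u,x)=0\}$. Then $b$ is continuously differentiable on the open set $\{u>0:0<b(u)<\infty\}$.
\end{thm}

\begin{example}
In the bankruptcy model of \citet{BP20} we have $G(u,x)=e^{x+\beta u}-K$ with $\beta\geq0$. They take $K<1$, and the barrier is a negative constant. Let now $K>0$ be arbitrary and $r>\beta+\max\{\psi(1),0\}$. Since $U_s\leq u+s$, the discounted reward is absolutely integrable and $V\leq Ce^{x+\beta u}$. Hence $\tau_D$ is optimal by the general theory (see \citet{PS}, Chapter I). Raising $x$ raises both $X$ and $U$ along every path, so $V$ is non-decreasing in $x$. Changing $u$ affects the reward only before $\tau_0^-$, so \eqref{eq:scale} gives
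\begin{align*}
|V(u,x)-V(u',x)|\leq|e^{\beta u}-e^{\beta u'}|\frac{W^{(r-\beta)}(x)}{\Phi(r-\beta)-1}.
\end{align*}
Thus Theorem \ref{thm:UX} applies with $p=0$. The bankruptcy level is a $C^1$ function of the age of the excursion wherever it is positive.
\end{example}

\subsection{Optimal prediction problems}

Let $p>1$. Suppose that $X$ drifts to infinity and that $\int_{y<-1}|y|^{p+1}\Pi(\dd y)<\infty$. Let $g=\sup\{t\geq0:X_t\leq0\}$, with $\sup\emptyset=0$. \citet{BP24} show that minimising $\E(|\tau-g|^p)$ over $\mathcal T$ is equivalent to \eqref{eq:OSU} with $r=0$ and
\begin{align}\label{eq:Gp}
G(u,x)=\phi(x)-u^{p-1}\psi'(0+)W(x),\qquad \phi(x)=\E_x(g^{p-1}).
\end{align}
Their Theorem 3.3 states that $\tau_D$ is optimal and equals $\inf\{t\geq0:X_t\geq b(U_t)\}$, where $b$ is finite, continuous and non-increasing on $(0,\infty)$.

\begin{thm}\label{thm:Lp}
Under (S), the boundary $b$ of the $L_p$ prediction problem is continuously differentiable on $(0,\infty)$ for every $p>1$.
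\end{thm}

\section{Main proofs}\label{sec:proofs}

\subsection{Local estimates}

Assume (A1)--(A3). Fix $z_0=(t_0,x_0)\in O$ and $\delta\in(0,1)$ such that the closed square with centre $z_0$ and half-side $4\delta$ lies in $O$. Let $B$ be the concentric open square of half-side $\delta$. The constants $c,C>0$ may change from line to line. They may depend on $X,G,V,z_0,\delta$, but not on the variables $z,\eps,\eta$ below. Dependence on $a$ is shown by a subscript.

For $a,\eps\in(0,\delta]$ and $z,w\in B$ define
\begin{gather*}
\theta=\kappa_a\wedge\eps,\qquad \EE_z=\{\eps<\kappa_a,\ \eps\leq\tau_z\},\qquad m_\eps(z)=\E(\tau_z\wedge\kappa_\delta\wedge\eps),\qquad m=m_\delta,\\
J_z(w)=\E\left(\int_0^{\theta\wedge\tau_z}G(w+Z_s)\dd s+V(w+Z_\theta)\I_{\{\theta\leq\tau_z\}}\right)=:\E\left(V(w+Z_\eps)\I_{\EE_z}\right)+R_z(w).
\end{gather*}
Unless stated otherwise, $a=\delta$. All errors will be measured against $m(z)$, which is positive on $\CC$. From (A1) at the time $\theta\wedge\tau_z$ and from $V\geq0$ we get
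\begin{align}\label{eq:touch}
V(w)\geq J_z(w),\qquad V(z)=J_z(z).
\end{align}

\begin{lemma}\label{lem:R}
Let $w_s,w'_s$ be adapted left-continuous processes in $B$ with $|w_s-w_s'|\leq h$. Then
\begin{multline*}
\E\bigg(\int_0^{\theta\wedge\tau_z}|G(w_s+Z_s)-G(w'_s+Z_s)|\dd s\\
+|V(w_\theta+Z_\theta)-V(w'_\theta+Z_\theta)|\I_{\{\kappa_a\leq\eps\wedge\tau_z\}}\bigg)\leq C_ah\,m_\eps(z).
\end{multline*}
In particular, $R_z$ is Lipschitz on $B$ with constant $C_am_\eps(z)$.
\end{lemma}
\begin{proof}
The bound for the integral is immediate. If the jump of $X$ at $\kappa_a$ has size at most $\delta$, both arguments of $V$ lie in $O$, and we use \eqref{eq:exit}. For larger jumps we use the compensation formula and (A3), which applies because the positions before the jump lie in $O$.
\end{proof}

\begin{lemma}\label{lem:cone}
There are $c_1,L>0$ such that, whenever $k\geq0$ and $z,z+(h,k)\in B$,
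\begin{align}\label{eq:cone}
V(z+(h,k))\geq V(z)+c_1(k-L|h|)m(z).
\end{align}
At points of $B$ where $V$ is differentiable,
\begin{align}\label{eq:comp}
c_1m\leq V_x\leq|\nabla V|\leq Cm.
\end{align}
If $x_0=b(t_0)$, then $b$ is $L$-Lipschitz on $[t_0-3\eps_0,t_0+3\eps_0]$, where $\eps_0=\delta/(12(1+L))$.
\end{lemma}
\begin{proof}
Take $\eps=\delta$. By Lemma \ref{lem:R} and $\P(\EE_z)\leq m(z)/\delta$, the function $J_z$ is Lipschitz with constant $Cm(z)$. By (A2), $e^{-\lambda x}J_z(t,x)$ increases in $x$ at rate at least $c_0e^{-\lambda\delta}m(z)$. As $J_z(z)\geq0$, it follows that $J_z(z+(0,k))\geq J_z(z)+c_1km(z)$. Now \eqref{eq:touch} gives \eqref{eq:cone} and \eqref{eq:comp}.

By \eqref{eq:cone}, if $z\in\CC\cap B$, then $\CC$ contains every point $z+(h,L|h|)$ of $B$. Let $x_0=b(t_0)$ and $|t-t_0|\leq3\eps_0$. Taking $z=(t_0,x)$ with $x\downarrow x_0$ gives $b(t)\leq x_0+L|t-t_0|$. Also $(t,x_0-L|t-t_0|)\notin\CC$, since $z_0\notin\CC$. Hence $|b(t)-x_0|\leq\delta/4$, and the first argument can be repeated from $(t,b(t))$.
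\end{proof}

From now until the end of Section \ref{sec:FV} we work under the assumptions of either Theorem \ref{thm:IV} or Theorem \ref{thm:FV}; note that (A4) implies (A3). We take $t_0\in I_0$ and $x_0=b(t_0)$. Lemma \ref{lem:cone} shows that $I_0$ is open. Let
\begin{align*}
B_0=\{(t,x)\in\CC:|t-t_0|<\eps_0,\ |x-x_0|<\delta/4\},\qquad \ell=-V_t/V_x.
\end{align*}
By \eqref{eq:comp}, $\ell$ is bounded on $B_0$. For $w$ off the graph of $b$, let $\omega_\rho(w)$ be the essential supremum of $|\nabla V-\nabla V(w)|$ over the ball of radius $\rho\leq\delta$ about $w$. If $V$ is Lipschitz on this ball and $w_1,w_2$ belong to it, then
\begin{align}\label{eq:taylor}
|V(w_1)-V(w_2)-\nabla V(w)\cdot(w_1-w_2)|\leq\omega_\rho(w)|w_1-w_2|.
\end{align}

\begin{lemma}\label{lem:grad}
Let $\eps\leq\eps_0$. For $a\leq\delta$ and $z\in B_0$,
\begin{align}\label{eq:grad}
\left|\nabla V(z)-\E\left(\nabla V(z+Z_\eps)\I_{\EE_z}\right)\right|\leq C_am_\eps(z).
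\end{align}
Moreover, for $a=\delta$,
\begin{align}\label{eq:omega}
\lim_{\rho\downarrow0}\sup_{z\in B_0}\frac{\E(\omega_\rho(z+Z_\eps)\I_{\EE_z})}{m(z)}=0.
\end{align}
\end{lemma}
\begin{proof}
Since $X_\eps$ has no atoms, $z+Z_\eps$ is almost surely off the graph of $b$. So $J_z-R_z$ can be differentiated at $z$ under the expectation. By \eqref{eq:touch}, $V-J_z$ has a minimum at $z$, and \eqref{eq:grad} follows from Lemma \ref{lem:R}.

Fix $\gamma>0$. The function $\omega_\rho$ is bounded, and it tends to zero uniformly on those possible values of $z+Z_\eps$ on $\EE_z$ that are at vertical distance at least $\gamma$ from the graph. We have $\P(\EE_z)\leq m(z)/\eps$. By the Markov property at $\eps/2$, the probability that $\EE_z$ occurs with vertical distance less than $\gamma$ is at most
\begin{align*}
\P(\tau_z\wedge\kappa_\delta\geq\eps/2)\,Q_{\eps/2}(2\gamma)\leq 2\eps^{-1}m(z)\,Q_{\eps/2}(2\gamma).
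\end{align*}
Let $\rho\downarrow0$ and then $\gamma\downarrow0$.
\end{proof}

The following property says that the first instants account for a negligible part of the expected lifetime, however close to the boundary we start:
\begin{align}\label{eq:NS}
\lim_{\eps\downarrow0}\ \limsup_{\CC\ni z\to z_0}\frac{m_\eps(z)}{m(z)}=0.
\end{align}
For each $t$ near $t_0$, fix a limit point $\ell_*(t)$ of $\ell(t,x)$ as $x\downarrow b(t)$.

\begin{lemma}\label{lem:concave}
Assume \eqref{eq:NS} or (A4). Then the limits $\ell_\pm=\ell_*(t_0\pm)$ exist and $\ell_+\leq\ell_-$. Moreover, $b'(t)\to\ell_\pm$ as $t\to t_0\pm$ through points of differentiability. In particular, $\ell_\pm$ are the one-sided derivatives of $b$ at $t_0$.
\end{lemma}
\begin{proof}
We claim that, for each $\eta>0$ and all $z\in\CC$ and $w$ close enough to $z_0$,
\begin{align}\label{eq:sub}
V(w)\geq V(z)+\nabla V(z)\cdot(w-z)-C\eta|w-z|m(z).
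\end{align}
Under \eqref{eq:NS}, choose $\eps\leq\eps_0$ with $m_\eps\leq\eta m$ near $z_0$. Then choose $\rho$ so that the supremum in \eqref{eq:omega} is at most $\eta$. For $|w-z|<\rho$ the claim follows from \eqref{eq:touch}, Lemma \ref{lem:R}, \eqref{eq:taylor} and \eqref{eq:grad}.

Under (A4), take $\eps=\eps_0$. On $\{\kappa_\delta\leq\eps_0\}$ the point $z+Z_{\kappa_\delta}$ is at vertical distance at least $\delta/2$ from the graph. So $J_z$ is differentiable at $z$, and its gradient is $\nabla V(z)$ by \eqref{eq:touch}. In view of \eqref{eq:omega} and the continuity of $\nabla G$, it suffices to show that
\begin{align*}
\E\left(\omega_\rho(z+Z_{\kappa_\delta})\I_{\{\kappa_\delta\leq\eps_0\wedge\tau_z\}}\right)\leq\eta\, m(z),\qquad z\in B_0,
\end{align*}
for small $\rho$. By the compensation formula, exits by a jump of size greater than $n$ contribute at most $2m(z)\int_{|y|>n}\Lambda\,\dd\Pi$. For the other exits $\omega_\rho\to0$ uniformly, and \eqref{eq:exit} applies. This proves the claim.

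In \eqref{eq:sub} take $w=(t',b(t'))$ and $z=(t,x)$. Drop the term $V(z)\geq0$, divide by $V_x(z)\geq c_1m(z)$ and let $x\downarrow b(t)$. For $t,t'$ near $t_0$ we obtain
\begin{align*}
b(t')\leq b(t)+\ell_*(t)(t'-t)+C\eta|t'-t|.
\end{align*}
Hence $|b'(t)-\ell_*(t)|\leq C\eta$ wherever $b'(t)$ exists. Adding the same inequality with $t$ and $t'$ exchanged gives $\ell_*(t')\leq\ell_*(t)+2C\eta$ for $t<t'$. Since $\eta$ is arbitrary, the assertions follow.
\end{proof}

\subsection{Proof of Theorem \ref{thm:IV}}\label{sec:IV}

Infinite variation enters only through the next lemma.

\begin{lemma}\label{lem:NS}
If $X$ has infinite variation, then \eqref{eq:NS} holds.
\end{lemma}
\begin{proof}
Extend $b$ from $[t_0-3\eps_0,t_0+3\eps_0]$ to an $L$-Lipschitz function $\bar b$ on $\R$. For $z=(t,x)\in B_0$ let $Y_s=x+X_s-\bar b(t+s)$ and $\bar\tau=\inf\{s:Y_s<0\}$. By \eqref{eq:Rog} and the strong Markov property, $\bar\tau\wedge\eps_0=\tau_z\wedge\eps_0$ almost surely.

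Let $h=2^{-n}$ and let $\tau^n$ be the first multiple of $h$ at which $Y$ is negative, so that $\tau^n\downarrow\bar\tau$. Let $0=T_0<T_1<\cdots$ be the strict descending ladder times of the random walk obtained by sampling $X_s-Ls$ at multiples of $h$. The function $Y_s-(X_s-Ls)$ is non-decreasing. Therefore $\tau^n$, if finite, is one of the $T_i$, and for $q>0$,
\begin{align*}
1-\E(e^{-q\tau^n})=\left(1-\E(e^{-qT_1})\right)\sum_{i\geq0}\E\left(e^{-qT_i}\I_{\{T_i<\tau^n\}}\right).
\end{align*}
The sum is non-increasing in $q$. By the Sparre Andersen identity (see \citet{Fel}, Section XII.7), the first factor is $\exp(-\sum_{k\geq1}k^{-1}e^{-qkh}\P(X_{kh}<Lkh))$. For $q\geq1$ this gives
\begin{align*}
\frac{1-\E(e^{-q\tau^n})}{1-\E(e^{-\tau^n})}\leq\exp\left(\sum_{k\geq1}\frac{e^{-kh}-e^{-qkh}}{k}\,\P(X_{kh}<Lkh)\right).
\end{align*}
The exponent is a Riemann sum, and $s\mapsto\P(X_s<Ls)$ is continuous on $(0,\infty)$. Let $n\to\infty$ and use $\int_0^\infty(e^{-s}-e^{-qs})s^{-1}\dd s=\log q$. We find
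\begin{align*}
\E\left(\int_0^{\bar\tau}e^{-qs}\dd s\right)\leq\chi(q)\,\E\left(\int_0^{\bar\tau}e^{-s}\dd s\right),\qquad
\chi(q)=\exp\left(-\int_0^\infty\frac{e^{-s}-e^{-qs}}{s}\P(X_s\geq Ls)\dd s\right).
\end{align*}
By \eqref{eq:exit}, the expectation on the right is at most $m(z)+\P(\kappa_\delta\wedge\eps_0\leq\tau_z)\leq Cm(z)$. For $q=1/\eps$ and $\eps\leq\eps_0$, the one on the left is at least $e^{-1}m_\eps(z)$. Finally, $\chi(q)\to0$ as $q\to\infty$ by \eqref{eq:Rog}.
\end{proof}

We now introduce the reflected process. Define the left-continuous process
\begin{align*}
M_0(t)=b(t),\qquad M_s(t)=\sup_{0\leq v<s}\{b(t+v)-X_v\}.
\end{align*}
Up to its values at jump times, $X_s+M_s(t)$ is $X$ reflected at $b$. The supremum is attained at the last zero of its distance from $b$.

\begin{lemma}\label{lem:reflect}
Let $z=(t,x)\in B_0$, $\eps\leq\eps_0$ and $w_s=(t,x\wedge M_s(t))$. Then
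\begin{align*}
V(z)=\E\left(\int_0^\theta[G(z+Z_s)-G(w_s+Z_s)]\dd s+V(z+Z_\theta)-V(w_\theta+Z_\theta)\right).
\end{align*}
\end{lemma}
\begin{proof}
Put $\Gamma_s(y)=G(t+s,y+X_s)$ for $s<\theta$ and $\Gamma_\theta(y)=V(t+\theta,y+X_\theta)$. Let $A$ be Lebesgue measure on $[0,\theta)$ plus a unit mass at $\theta$. For $b(t)\leq y<y'\leq x$, \eqref{eq:touch} gives
\begin{multline*}
\E\int[\Gamma_s(y')-\Gamma_s(y)]\I_{\{s\leq\tau_{(t,y)}\}}A(\dd s)\leq V(t,y')-V(t,y)\\
\leq\E\int[\Gamma_s(y')-\Gamma_s(y)]\I_{\{s\leq\tau_{(t,y')}\}}A(\dd s).
\end{multline*}
Both indicators equal one if $M_s(t)<y$, and both vanish if $M_s(t)>y'$. Write $\bar M_s=x\wedge M_s(t)$. Then both integrands equal $\Gamma_s(y'\vee\bar M_s)-\Gamma_s(y\vee\bar M_s)$ unless $M_s(t)\in[y,y']$.

Sum over a partition of $[b(t),x]$. The middle terms add up to $V(z)$, and the last expression adds up to $\Gamma_s(x)-\Gamma_s(\bar M_s)$. The point $M_s(t)$ lies in at most two cells, so the total error in the integrand is at most four times the modulus of continuity of $\Gamma_s$ at the mesh. Its integral tends to zero by dominated convergence, since $G$ is bounded and $0\leq\Gamma_\theta(y)\leq\Gamma_\theta(x)$, which is integrable by (A1).
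\end{proof}

\begin{lemma}\label{lem:vertical}
If \eqref{eq:NS} holds, then $\ell(t_0,x)\to\ell_+$ as $x\downarrow x_0$.
\end{lemma}
\begin{proof}
Let $\xi=(1,\ell_+)$ and $\eta\in(0,1)$. Choose $\eps\leq\eps_0$ such that $|b'-\ell_+|\leq\eta$ almost everywhere on $(t_0,t_0+2\eps)$ and $m_\eps\leq\eta m$ near $z_0$. Choose $\rho$ so that the supremum in \eqref{eq:omega} is at most $\eta$. Fix $z=(t_0,x)\in B_0$ in this neighbourhood of $z_0$, with $x-x_0<\rho/2$. For small $h>0$ put
\begin{align*}
z^h=z+h\xi,\qquad z'=(t_0,x+\eta h).
\end{align*}
Let $w_s$ and $w_s^h$ be the processes of Lemma \ref{lem:reflect} for $z$ and $z^h$. The choice of $\eps$ gives
\begin{align*}
|M_s(t_0+h)-M_s(t_0)-\ell_+h|\leq\eta h,\qquad s\leq\eps.
\end{align*}
This has two consequences. First, $w_s^h-w_s-h\xi$ is a vertical vector of length at most $\eta h$. Second, if $s>\tau_{z'}$ then $M_s(t_0)\geq x+\eta h$, so that $w_s=z$ and $w_s^h=z^h$.

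For $F=G$ or $V$ write
\begin{align*}
D_sF=[F(z^h+Z_s)-F(z+Z_s)]-[F(w_s^h+Z_s)-F(w_s+Z_s)].
\end{align*}
Subtracting the two identities of Lemma \ref{lem:reflect} we get
\begin{align*}
V(z^h)-V(z)=\E\left(\int_0^{\theta\wedge\tau_{z'}}D_sG\,\dd s+D_\theta V\,\I_{\{\kappa_\delta\leq\eps\wedge\tau_{z'}\}}\right)+\E\left(D_\eps V\,\I_{\EE_{z'}}\right).
\end{align*}
By Lemma \ref{lem:R}, the first term is at most $Chm_\eps(z')\leq C\eta hm(z')$ in absolute value. The four points in $D_\eps V$ lie within distance $\rho$ of $z'+Z_\eps$. On $\EE_{z'}$, \eqref{eq:taylor} therefore gives
\begin{align*}
|D_\eps V|\leq\eta h\,V_x(z'+Z_\eps)+Ch\,\omega_\rho(z'+Z_\eps).
\end{align*}
By \eqref{eq:grad} and \eqref{eq:comp}, $\E(V_x(z'+Z_\eps)\I_{\EE_{z'}})\leq Cm(z')$. Altogether,
\begin{align*}
|V(z^h)-V(z)|\leq C\eta h\,m(z')\leq C\eta h\,V_x(z').
\end{align*}
Divide by $h$ and let $h\downarrow0$. Since $\xi\cdot\nabla V=(\ell_+-\ell)V_x$, we obtain $|\ell(z)-\ell_+|\leq C\eta$.
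\end{proof}

\begin{lemma}\label{lem:nocorner}
If \eqref{eq:NS} holds, then $\ell_-=\ell_+$.
\end{lemma}
\begin{proof}
Let $\xi=(1,\ell_+)$ and $\eta\in(0,1)$. By Lemma \ref{lem:vertical} there is $a\leq\delta$ such that $|\xi\cdot\nabla V|\leq\eta V_x$ at all points $(t_0,y)$ with $0<|y-x_0|\leq2a$; for $y<x_0$ both sides vanish. Let $z=(t_0-\eps,x)\in B_0$ with $|x-x_0|\leq a$. On $\EE_z$, defined with these $a$ and $\eps$, the point $z+Z_\eps$ is almost surely of this form. Using \eqref{eq:grad} twice,
\begin{align*}
|\xi\cdot\nabla V(z)|\leq\eta\,\E\left(V_x(z+Z_\eps)\I_{\EE_z}\right)+C_am_\eps(z)\leq\eta V_x(z)+C_am_\eps(z).
\end{align*}
Thus $|\ell(z)-\ell_+|\leq\eta+C_am_\eps(z)/m(z)$. Let $x\downarrow b(t_0-\eps)$ along a sequence defining $\ell_*(t_0-\eps)$, and then let $\eps\downarrow0$. As $m_\eps$ is non-decreasing in $\eps$, \eqref{eq:NS} gives $|\ell_--\ell_+|\leq\eta$.
\end{proof}

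\begin{proof}[Proof of Theorem \ref{thm:IV}]
By Lemmas \ref{lem:concave}, \ref{lem:NS} and \ref{lem:nocorner}, $b$ is differentiable at every $t_0\in I_0$, and $b'(t)\to b'(t_0)$ as $t\to t_0$. The formula for $b'$ is Lemma \ref{lem:vertical}.

For the last assertion, take $z_0\in\CC\cap O$ and $\delta$ so small that the square of half-side $4\delta$ lies in $\CC\cap O$. Then $V=J_{z_0}$ on $B$ by (A1). Let $\bar V$ be a bounded Lipschitz function on $\R^2$ that equals $V$ on this square. By Lemma \ref{lem:R} and \eqref{eq:exit}, the function
\begin{align*}
V(w)-\E(\bar V(w+Z_\eps))=R_{z_0}(w)-\E\left(\bar V(w+Z_\eps)\I_{\{\kappa_\delta\leq\eps\}}\right)
\end{align*}
has Lipschitz constant at most $C\eps$ on $B$. If each $X_s$ has a density, the average of $\E(\bar V(w+Z_\eps))$ over $\eps\in(0,h)$ is the convolution of $\bar V$ with an integrable function on $\R^2$. Hence it is $C^1$. As $h\downarrow0$ these averages converge to $V$ and their gradients converge uniformly on $B$, so $V$ is $C^1$ there.
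\end{proof}

\subsection{Proof of Theorem \ref{thm:FV}}\label{sec:FV}

Statement i) is contained in Lemmas \ref{lem:cone} and \ref{lem:concave}. By (A4), the function
\begin{align*}
H(z)=G(z)+\int[V(z+(0,y))-V(z)]\Pi(\dd y)
\end{align*}
is continuous on $O$. For $z\in\CC\cap O$ and small $a,h$, apply (A1) with equality at $\kappa_a\wedge h$. The change of variables formula and the compensation formula give $\E\int_0^{\kappa_a\wedge h}(V_t+dV_x+H)(z+Z_s)\dd s=0$. Dividing by $h$ and letting $h\downarrow0$, we obtain
\begin{align}\label{eq:PDE}
(d-\ell)V_x=-H\qquad\text{on }B_0.
\end{align}

\emph{The case $\ell_+<d$.} Choose $c>0$ and $\eps\leq\eps_0$ with $b'\leq d-c$ almost everywhere on $(t_0,t_0+2\eps)$. For $z=(t,x)\in B_0$ with $t_0<t<t_0+\eps$ we have
\begin{align*}
\tau_z\geq\eps\wedge\inf\{s>0:X_s<(d-c)s\}>0\qquad\text{a.s.}
\end{align*}
So $m$, and hence $V_x$, is bounded away from zero at these points. Let $x\downarrow b(t)$ along a sequence defining $\ell_*(t)$ and then $t\downarrow t_0$ in \eqref{eq:PDE}. This gives $H(z_0)<0$. Since $\ell$ is bounded, \eqref{eq:PDE} now shows that $V_x$ is bounded away from zero at all points of $\CC$ near $z_0$. By \eqref{eq:comp} and $m_\eps\leq\eps$, property \eqref{eq:NS} holds at every boundary point near $z_0$. Lemmas \ref{lem:concave} and \ref{lem:nocorner} show that $b$ is $C^1$ near $t_0$.

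\emph{The case $\ell_+>d$.} Since $\ell_-\geq\ell_+$, we can fix $c>0$ and $\eps_1\leq\eps_0$ with $b'\geq d+2c$ almost everywhere on $(t_0-2\eps_1,t_0+2\eps_1)$. Fix $a_1>0$ with $\int_{(0,a_1]}y\,\Pi(\dd y)\leq c$, and let $S$ be the time of the first jump greater than $a_1$. Let $z=(t,b(t)+y)\in B_0$ with $|t-t_0|<\eps_1$, and put $\tau=\tau_z\wedge S\wedge\eps_1$. Since the path stays above $b$ before $\tau$,
\begin{align*}
0\leq y-2c\tau+\sum_{s\leq\tau}\Delta X_s\I_{\{0<\Delta X_s\leq a_1\}}.
\end{align*}
Hence $c\,\E(\tau)\leq y$, and $m(z)\leq\E(\tau)+\P(\tau=S)+\P(\tau=\eps_1)\leq Cy$. By \eqref{eq:comp}, $|\nabla V(t,b(t)+y)|\leq Cy$. So \eqref{eq:PDE} gives, for $t$ near $t_0$,
\begin{align}\label{eq:H0}
H(t,b(t))=G(t,b(t))+\int_{(0,\infty)}V(t,b(t)+y)\Pi(\dd y)=0.
\end{align}
By dominated convergence, the vector
\begin{align}\label{eq:nu}
\nu(t)=(\nu_1(t),\nu_2(t))=\nabla G(t,b(t))+\int_{(0,\infty)}\nabla V(t,b(t)+y)\Pi(\dd y)
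\end{align}
is continuous in $t$, and differentiating \eqref{eq:H0} gives $\nu_1+b'\nu_2=0$ almost everywhere. By (A2),
\begin{align}\label{eq:nu2}
\nu_2(t)\geq c_0e^{\lambda b(t)}+\lambda H(t,b(t))>0.
\end{align}
Thus $b$ is $C^1$ near $t_0$, and ii) is proved.

\emph{Proof of iii).} Assume \eqref{eq:R}. By Lemma \ref{lem:concave} and ii), it suffices to exclude the case $\ell_+=d<\ell_-$. Suppose that it occurs. Write $\bar\Pi(y)=\Pi(y,\infty)$ and $\varphi(y)=m(t_0,x_0+y)$, which is bounded and non-decreasing. Condition \eqref{eq:R} and $\Pi(\R)=\infty$ give $\bar\Pi(0+)=\infty$. For each fixed $N>1$ and small $y$, \eqref{eq:R} also gives
\begin{align}\label{eq:doubling}
\bar\Pi(y)\leq y^{-1}\int(|v|\wedge Ny)\Pi(\dd v)\leq CN\,\bar\Pi(Ny).
\end{align}

We first show that
\begin{align}\label{eq:phi}
\int_{(0,\delta/2]}\varphi(y)\Pi(\dd y)<\infty.
\end{align}
Suppose not, and fix $n\geq1$. By \eqref{eq:comp} there is $\gamma>0$ such that $\int_{(\gamma,\delta/2]}V_x(w+(0,y))\Pi(\dd y)\geq n$ for all $w$ in a neighbourhood of $z_0$. Take $a<\gamma/2$ and $\eps$ so small, and $z\in\CC$ so close to $z_0$, that $z+Z_s$ stays in this neighbourhood before $\theta=\kappa_a\wedge\eps$. Take right difference quotients in $x$ in \eqref{eq:touch} and use Fatou's lemma. This gives
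\begin{align*}
\E\left(V_x(z+Z_\theta)\I_{\{\theta\leq\tau_z,\ z+Z_\theta\in\CC\}}\right)\leq V_x(z)+Cm(z)\leq Cm(z),
\end{align*}
with $C$ independent of $a$. A jump greater than $\gamma$ at or before time $\theta$ must occur at time $\theta$. By the compensation formula, the left-hand side is therefore at least $n\E(\theta\wedge\tau_z)$. With \eqref{eq:exit} we get
\begin{align*}
m_\eps(z)\leq\E(\theta\wedge\tau_z)+\eps\,\P(\kappa_a\leq\eps\wedge\tau_z)\leq(C/n+C_a\eps)\,m(z).
\end{align*}
So \eqref{eq:NS} holds, which contradicts Lemma \ref{lem:nocorner}. This proves \eqref{eq:phi}.

Let $N=1+2L$. By \eqref{eq:doubling}, \eqref{eq:phi} and integration over the level sets of $\varphi$, the integral $\iota(a)=\int_{(0,a]}\varphi(Ny)\Pi(\dd y)$ is finite, so $\iota(a)\to0$ as $a\downarrow0$. Since $\varphi(Ns)\Pi(s,a]\leq\iota(a)$ and $\bar\Pi(0+)=\infty$,
\begin{align}\label{eq:small}
\lim_{s\downarrow0}\varphi(Ns)\bar\Pi(s)=0.
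\end{align}

Next we differentiate $H(t,b(t))$ at $t_0$. If $|t-t_0|\leq s<\eps_0$, the Lipschitz property of $b$ gives $\tau_{(t,b(t)+y)}\wedge\eps_0\leq\tau_{(t_0,x_0+y+2Ls)}$. As $m\leq(\delta/\eps_0)m_{\eps_0}$, it follows from \eqref{eq:comp} that $|\nabla V(t,b(t)+y)|\leq C\varphi(y+2Ls)$ for small $y$ and $s$. Integrate this bound either vertically or along the curve $b+y$. With $s=|t-t_0|$ we get
\begin{align*}
|V(t,b(t)+y)-V(t_0,x_0+y)|\leq C(y\wedge s)\varphi(y+2Ls).
\end{align*}
Splitting the integral at $y=s$ and using \eqref{eq:R}, for small $a$ and $s$,
\begin{align*}
\frac1s\int_{(0,a]}|V(t,b(t)+y)-V(t_0,x_0+y)|\Pi(\dd y)\leq C\varphi(Ns)\bar\Pi(s)+C\iota(a).
\end{align*}
The right-hand side vanishes as $s\downarrow0$ and then $a\downarrow0$. The integral over $(a,\infty)$ can be differentiated from either side by (A4). Hence $H(t,b(t))$ has one-sided derivatives $\nu_1(t_0)+\ell_\pm\nu_2(t_0)$ at $t_0$, where $\nu(t_0)$ is defined by \eqref{eq:nu} and is finite by \eqref{eq:phi}.

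For $t<t_0$ close to $t_0$ we have $b'(t+)>d$, so $H(t,b(t))=0$ by \eqref{eq:H0}. Thus $H(z_0)=0$, the left derivative is zero, and \eqref{eq:nu2} holds at $t_0$. Since $\ell_+<\ell_-$, the right derivative is negative, and $H(t,b(t))<0$ just after $t_0$. By \eqref{eq:H0} again, $b'(t+)\leq d$ for these $t$. Therefore $b(t_0+s)\leq x_0+ds$ for small $s$.

Finally, by Markov's inequality and \eqref{eq:R}, for small $y$,
\begin{align*}
\P\Big(\sum_{v\leq s}|\Delta X_v|\geq y\Big)\leq\frac sy\int(|v|\wedge y)\Pi(\dd v)\leq Cs\bar\Pi(y).
\end{align*}
Take $s=1/(2C\bar\Pi(y))$, which tends to zero with $y$. With probability at least $1/2$ we have $|X_v-dv|<y$ for all $v\leq s$, and then $\tau_{(t_0,x_0+y)}\wedge\kappa_\delta\geq s$. So $\varphi(y)\bar\Pi(y)\geq1/(4C)$, which contradicts \eqref{eq:small}. \qed

\subsection{Proofs of Theorem \ref{thm:global} and Proposition \ref{prop:corner}}

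\begin{proof}[Proof of Theorem \ref{thm:global}]
Let $F_\tau(z)$ be the expectation in \eqref{eq:OS}. Its gradient is $\E\int_0^\tau e^{-rs}\nabla G(z+Z_s)\dd s$. Both $F_\tau$ and its gradient are bounded by $C(1+e^{\alpha x})$, uniformly in $\tau$. So $V$ is locally Lipschitz with the same bounds. By the general theory (see \citet{PS}, Chapter I), $\tau_z$ is optimal and (A1) holds for $e^{-rt}V$ and $e^{-rt}G$ on every rectangle. So do (A2), with $\lambda=0$, and (A3). It remains to show that $V$ is $C^1$ on $\CC$, which also gives (A4).

The function $b:\R\to[-\infty,\infty]$ is upper semicontinuous because $\CC$ is open. It is also lower semicontinuous. Indeed, if $t_n\to t$ and $b(t_n)<x$, then \eqref{eq:cone} near $(t,x)$ gives $b(t)\leq x$. Now let $z=(t,x)\in\CC$ and $s>0$. We claim that
\begin{align}\label{eq:noatom}
\P\Big(\sup_{v\leq s}\{b(t+v)-X_v\}=x\Big)=0.
\end{align}
The supremum over $[h,s]$ is the sum of $-X_h$ and an independent variable, so it has no finite atoms. The supremum over $[0,h]$ is less than $x$ with probability tending to one as $h\downarrow0$. This proves \eqref{eq:noatom}. Together with the continuity of $b$, it shows that $\I_{\{s<\tau_w\}}\to\I_{\{s<\tau_z\}}$ almost surely as $w\to z$. Hence $\nabla F_{\tau_w}(w')\to\nabla F_{\tau_z}(z)$ as $w,w'\to z$. Since
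\begin{align}\label{eq:envelope}
F_{\tau_z}(w)-F_{\tau_z}(z)\leq V(w)-V(z)\leq F_{\tau_w}(w)-F_{\tau_w}(z),
\end{align}
$V$ has the continuous gradient $\nabla F_{\tau_z}(z)$ on $\CC$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:corner}]
Take $G(t,x)=\tanh(x-dt-f(t))$, where $f$ is smooth, $f(t)=t$ for $t\leq1$, $f\geq0$ on $[1,1+\eps]$ and $f=0$ afterwards. Subtracting $dt$ from the space variable, we may assume $d=0$, so that $X$ is non-increasing. Clearly $b\leq f$, and $b\geq0$ on $[0,\infty)$. Also $b$ is continuous by the argument above, which did not use infinite activity. Fix $h>0$ so small that $\E\int_0^he^{-rs}\tanh(1+X_s)\dd s>0$. Stopping at time $h$ shows that $V(1,1)>0$ if $\eps$ is small. Thus $b(0)=0$ and $b(1)<1$.

Let $t_0<1$ be the largest $t\in[0,1]$ with $b(t)=t$. Let $s\in(t_0,1)$, so that $b(s)<s$, and let $t\in[b(s),s]$. Started from $(t,b(s))$, the process collects no positive reward up to time $s$, when it is in the stopping set. Hence $b(t)\geq b(s)$. By continuity, $b$ is non-increasing on $[t_0,1]$. So the difference quotients of $b$ at $t_0$ are at most $0$ from the right. They are at least $1$ from the left, since $b(t)\leq t$.
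\end{proof}

\subsection{Proof of Theorem \ref{thm:put}}

We apply Theorems \ref{thm:IV} and \ref{thm:FV} to
\begin{align*}
V(t,x)=e^{-rt}(P(t,x)-K+e^x),\qquad G(t,x)=e^{-rt}(qe^x-rK)
\end{align*}
on rectangles contained in $\{t<T-s_0\}$, where $s_0>0$. Property (A1) follows from the martingale properties of the Snell envelope and of the stock price. Property (A2) holds with $\lambda=1$, because $e^{-r\tau}(y-e^{X_\tau})^+-y$ is non-increasing in $y=Ke^{-x}$. The function $b$ is non-decreasing and at most $\log K$. It is bounded below by the threshold of the perpetual put, which is finite (see \citet{Mor}). Since $f(x)=(K-e^x)^+$ is $K$-Lipschitz, so is $P(t,\cdot)$. Recall also that $\int_{y>1}e^y\Pi(\dd y)<\infty$. It therefore suffices to prove that $P$ is Lipschitz in $t\leq T-s_0$, uniformly in $x$, and that it is $C^1$ on $\CC$ when $\sigma=0$.

Let $\mathcal A$ be the generator of $X$. For $x\neq\log K$ put $k(x)=(\mathcal A-r)f(x)$, which is continuous on that set. As distributions, $f''=K\delta_{\log K}-e^x\I_{\{x<\log K\}}$ and $(\mathcal A-r)f=k+\frac12\sigma^2K\delta_{\log K}$. Taylor's formula gives
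\begin{align*}
|k(x)|\leq C+K\int_0^1\pi(v)\I_{\{|x-\log K|\leq v\}}\dd v,\qquad \pi(v)=\Pi(\{v<|y|<1\}).
\end{align*}
In particular, $k$ is the sum of a bounded and an integrable function. Let $f_n$ be mollifications of $f$ and $k_n=(\mathcal A-r)f_n$. For $\tau\in\mathcal T$ put
\begin{align*}
F_\tau(t,x)=\E\left(e^{-r(\tau\wedge(T-t))}f(x+X_{\tau\wedge(T-t)})\right),
\end{align*}
so that $P=\sup_\tau F_\tau$. By Dynkin's formula for $f_n$, for $t'<t\leq T-s_0$,
\begin{align}\label{eq:Ft}
F_\tau(t',x)-F_\tau(t,x)=\lim_{n\to\infty}\int_{T-t}^{T-t'}e^{-rs}\,\E\left(k_n(x+X_s)\I_{\{s<\tau\}}\right)\dd s.
\end{align}
If $\sigma>0$, the densities of $X_s$ for $s\geq s_0$ are uniformly bounded. Hence so is the integrand, and this case is complete.

Let $\sigma=0$, so that $\Pi(\R)=\infty$. Put $\Sigma(v)=\int_0^vy\pi(y)\dd y$. Then $0<2\Sigma(v)\leq\int(y^2\wedge v^2)\Pi(\dd y)$, and \eqref{eq:Ess} gives
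\begin{align*}
\int_0^1\pi(v)Q_{s_0}(2v)\dd v\leq C\int_0^1\frac{\Sigma'(v)}{\sqrt{\Sigma(v)}}\dd v<\infty.
\end{align*}
Hence, uniformly in $x\in\R$ and $s\geq s_0$,
\begin{align*}
\E\left(|k(x+X_s)|\I_{\{|x+X_s-\log K|\leq a\}}\right)\leq CQ_{s_0}(2a)+K\int_0^1\pi(v)Q_{s_0}(2(v\wedge a))\dd v\longrightarrow0
\end{align*}
as $a\downarrow0$. Cutting $k$ off near $\log K$, we see that $k$ is a limit of bounded continuous functions in the norm $\|k\|=\sup_{x,\,s\geq s_0}\E|k(x+X_s)|$. Mollification does not increase this norm. So \eqref{eq:Ft} holds with $k$ in place of $k_n$, and $P$ is Lipschitz in $t$.

As in the proof of Theorem \ref{thm:global}, $b$ is now continuous. Being monotone and bounded, it extends continuously to $T$. For $z=(t,x)$, redefine $\tau_z=\infty$ if the boundary is not reached before maturity, so that $P(z)=F_{\tau_z}(z)$. Let $z\in\CC$, and let $w$ and $w'=(t',x')$ tend to $z$. The argument for \eqref{eq:noatom} applies for all $s\leq T-t$, and $X$ is almost surely continuous at $T-t$. Therefore, almost surely,
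\begin{align*}
\I_{\{s<\tau_w\}}\to\I_{\{s<\tau_z\}}\quad(s<T-t),\qquad \I_{\{T-t'<\tau_w\}}\to\I_{\{\tau_z=\infty\}}.
\end{align*}
By the approximation of $k$,
\begin{align*}
\E\left(k(x'+X_{T-t'})\I_{\{T-t'<\tau_w\}}\right)\to\E\left(k(x+X_{T-t})\I_{\{\tau_z=\infty\}}\right).
\end{align*}
With \eqref{eq:Ft} and the analogue of \eqref{eq:envelope}, this shows that $P_t$ exists and is continuous on $\CC$. For $P_x$ we argue in the same way with the representation
\begin{align*}
P(t,x)-K+e^x=\sup_{\tau\in\mathcal T}\E\left(\int_0^{\tau\wedge(T-t)}e^{-rs}(qe^{x+X_s}-rK)\dd s+e^{-r(T-t)}(e^{x+X_{T-t}}-K)^+\I_{\{\tau>T-t\}}\right),
\end{align*}
in which $\tau_z$ is again optimal. The $x$-derivative of the expectation depends on $\tau$ only through the indicators above. It converges because $X_{T-t}$ has no atoms and the variables $e^{X_s}$ are uniformly integrable on bounded time intervals. Thus $P$ is $C^1$ on $\CC$. \qed

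\subsection{Proof of Theorem \ref{thm:UX}}

Let $R>1$, $0<u\leq R-1$ and $x<x'\leq\min\{x+1,R\}$. We show that
\begin{align}\label{eq:Wlip}
|V(u,x)-V(u,x')|\leq C_R(1+|x|)^p(x'-x)+C_R(W(x')-W(x)).
\end{align}
Work under $\P_{u,x}$ and put $S=\tau_{x'}^+\wedge\tau_{x-1}^-\wedge1$. The optimality of $\tau_D$ and the strong Markov property give
\begin{align*}
V(u,x)&\geq\E_{u,x}\left(\int_0^Se^{-rs}G(U_s,X_s)\dd s+e^{-rS}V(U_S,X_S)\right),\\
V(u,x)&=\E_{u,x}\left(\int_0^{S\wedge\tau_D}e^{-rs}G(U_s,X_s)\dd s+e^{-rS}V(U_S,X_S)\I_{\{S<\tau_D\}}\right).
\end{align*}
Since $V\geq0$, it follows from \eqref{eq:UXhyp} that
\begin{align*}
\left|V(u,x)-\E_{u,x}(e^{-rS}V(U_S,X_S))\right|\leq C_R(1+|x|)^p\,\E_x(S).
\end{align*}
By \eqref{eq:scale}, $\E_x(S)\leq C(x'-x)$. By Markov's inequality, \eqref{eq:exit} and the compensation formula,
\begin{align*}
\P_x(S<\tau_{x'}^+)\leq C\,\E_x(S),\qquad \E_x\left((1+|X_S|)^p\I_{\{S<\tau_{x'}^+\}}\right)\leq C(1+|x|)^p\,\E_x(S).
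\end{align*}
So the discount factor and the event $\{S<\tau_{x'}^+\}$ contribute only to the first term of \eqref{eq:Wlip}.

On $\{S=\tau_{x'}^+\}$ we have $X_S=x'$ and $|V(U_S,x')-V(u,x')|\leq C_RW(x')|U_S-u|$. This vanishes if $x'\leq0$. If $x'>0$, then $U_S=u+S$ unless $X$ visits $(-\infty,0]$ before $\tau_{x'}^+$. That event has probability $1-W(x)/W(x')$, and on it $|U_S-u|\leq R$. This proves \eqref{eq:Wlip}.

By \eqref{eq:UXhyp} and \eqref{eq:Wlip}, $V$ is continuous on $(0,\infty)\times\R$ and locally Lipschitz on $(0,\infty)^2$. Let $O$ be a bounded rectangle with closure in $(0,\infty)^2$. For (A3) it remains to check that
\begin{align*}
\int_{y<-a}[W(x'+y)-W(x+y)]\Pi(\dd y)\leq C_{a,R}(x'-x),\qquad 0<x<x'\leq R.
\end{align*}
If $\sigma>0$, this holds because $W$ is Lipschitz on $(-\infty,R]$. Otherwise only $y\in[-R,-a)$ contributes. There $\Pi$ has a bounded density, and $\int_{-\infty}^0[W(x'+y)-W(x+y)]\dd y=\int_x^{x'}W(y)\dd y$.

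While the process is in $O$ we have $U_s=u+s$. With our convention for $x\leq0$, the two dynamic programming relations above, which hold equally for the stopping times in (A1), give (A1) for $e^{-ru}V$ and $e^{-ru}G$. Assumption i) gives (A2) with $\lambda=0$, after replacing $x$ by $-x$ and $X$ by $-X$ if necessary. Under (S) each $X_s$ has a density, so Theorem \ref{thm:IV} applies. \qed

\subsection{Proof of Theorem \ref{thm:Lp}}

We verify the assumptions of Theorem \ref{thm:UX} for the reward \eqref{eq:Gp}. From Lemmas 2.1--2.3 of \citet{BP24} we use that $\E((\tau_1^+)^p)<\infty$ and that, for $\gamma\in\{p-1,p\}$, the function $\E_x(g^\gamma)$ is continuous, non-increasing and at most $C(1+|x|)^\gamma$.

The reward is non-increasing in both variables. Raising $u$ or $x$ raises $(U,X)$ along every path, so $V$ is also non-increasing in both. Since $G(u,0+)=\phi(0)>0$, we have $b>0$. By the Markov property,
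\begin{align*}
V(u,x)\leq\E_x\left(\int_0^\infty\phi(X_s)\dd s\right)=\E_x\left(\int_0^g(g-s)^{p-1}\dd s\right)=\frac1p\E_x(g^p),
\end{align*}
which gives the first bound in \eqref{eq:UXhyp}.

Let $0<u<u'\leq R$ and $0<x\leq R$. Using the optimal time for $(u,x)$ from the starting point $(u',x)$, we get
\begin{align*}
0\leq V(u,x)-V(u',x)\leq\int_0^\infty[(u'+s)^{p-1}-(u+s)^{p-1}]\,\E_{u,x}\left(\psi'(0+)W(X_s)\I_{\{s<\tau_D\wedge\tau_0^-\}}\right)\dd s.
\end{align*}
For $s\leq1$ the expectation is at most $\psi'(0+)W(x)$. For $s>1$ the event requires that $\tau_0^->1$ and that $X$ stays in $[0,b(1)]$ during $[1,s]$. By \eqref{eq:scale}, $\P_x(\tau_0^->1)\leq C_RW(x)$, and exit times from a bounded interval have uniformly exponential tails. So the expectation is at most $C_Re^{-cs}W(x)$ for all $s$. Since $\int_0^\infty(v+s)^{p-2}e^{-cs}\dd s$ is bounded for $v\in[0,R]$, the second bound in \eqref{eq:UXhyp} follows.

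It remains to show that $\phi$ is locally Lipschitz on $(0,\infty)$. Assumption i) then holds, because $-G_x\geq u^{p-1}\psi'(0+)W'(x)$. Let $x<x'\leq x+1$ lie in a compact subset of $(0,\infty)$. Under $\P_x$ put $S=\tau_{x'}^+$, and let $g'$ be the last zero of the process shifted by $S$. It is independent of $\F_S$ and has the law of $g$ under $\P_{x'}$. If $g'>0$, then $g=S+g'$. If $g'=0$, then $g\leq S$, and $g=0$ unless $\tau_0^-<S$. For $s,y>0$ we have
\begin{align*}
(s+y)^{p-1}-y^{p-1}\leq C(sy^{p-2}+s+s^p),\qquad s^{p-1}\leq1+s^p.
\end{align*}
Therefore
\begin{align*}
0\leq\phi(x)-\phi(x')\leq C\,\E_x(S)\,\E_{x'}\left(g^{p-2}\I_{\{g>0\}}\right)+C\,\E_x(S+S^p)+1-\frac{W(x)}{W(x')}.
\end{align*}
The process $a\mapsto\tau_a^+$ is a subordinator, so $a\mapsto\E(\tau_a^++(\tau_a^+)^p)$ is superadditive. Hence $\E_x(S+S^p)\leq C(x'-x)$. By \eqref{eq:exit}, $\P_{x'}(0<g\leq s)\leq Cs$. As $p-2>-1$, the expectation $\E_{x'}(g^{p-2}\I_{\{g>0\}})$ is bounded. Thus $\phi(x)-\phi(x')\leq C(x'-x)$, and Theorem \ref{thm:UX} gives the result. \qed

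\end{document}
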